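# The overlap of Lorentzian geometries and the high-density limit of their statistical distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bombelli's pseudo-distance $d_n$ compares two Lorentzian geometries through the partial orders they induce on $n$ random points. I find the exact exponential rate of decay of $1-d_n$, for any two distinguishing geometries of finite volume. The rate is given by the largest overlap of their volume measures under a partially defined order isomorphism. Such isomorphisms are shown to be conformal, although their domains are only measurable. For bounded analytic geometries this gives a dichotomy: either they have conformally isometric open subsets and the decay is at most exponential, or $1-d_n=\exp[-\Theta(n\log n)]$. The rate is calculated for ultrastatic slabs, and the limit of vanishing point spacing is shown to define a distance with no regulator.

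## I. Introduction

This paper determines how quickly two Lorentzian geometries can be told apart by the causal order of random points. Let $G=\{(M,g)\}$ and $G'=\{(M',g')\}$ have finite volumes $V_M,V_{M'}$ and dimensions $D,D'\ge2$. Let $P_n(C|G)$ be the probability that $n$ independent uniform points of $M$ form the poset $C$. Bombelli [1] introduced the pseudo-distance

$$d_n=\frac2\pi\arccos A_n,\qquad A_n:=\sum_C\sqrt{P_n(C|G)\,P_n(C|G')},\tag{1}$$

and a version $d_\ell$ for Poisson sprinklings with mean spacing $\ell$. He proved that $d_n$ is nondecreasing and sketched an argument that $d_\ell$ is positive-definite. He conjectured that $d_n\to1$ for different geometries, and left the limit $\ell\to0$ open. Since $1-d_n\le A_n\le\frac\pi2(1-d_n)$, I will work with $A_n$.

Call a Borel bijection $\phi:U\to U'$ between Borel subsets of $M$ and $M'$ a *matching* if $x<y\Leftrightarrow\phi x<\phi y$, and both $\phi$ and $\phi^{-1}$ preserve sets of measure zero. Let $J$ be its volume Jacobian, so that $V(\phi Z)=\int_ZJ\,dV$. Define the *overlap* of the two geometries by

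$$\alpha(G,G'):=\sup_\phi a(\phi),\qquad a(\phi):=\frac1{\sqrt{V_MV_{M'}}}\int_U\sqrt J\,dV\le1.\tag{2}$$

The results are the following.

**A.** *The supremum in (2) is attained, $A_n\ge\alpha^n$ for every $n$, and*

$$\lim_{n\to\infty}(1-d_n)^{1/n}=\alpha(G,G').\tag{3}$$

**B.** *If a matching has $V(U)>0$, then $D=D'$. Almost everywhere it has a conformal approximate derivative, with $\phi^*g'=\Omega^2g$ and $J=\Omega^D$. If $D\ge3$, then up to measure zero $U$ is a countable union of sets on each of which $\phi$ is the restriction of a smooth local diffeomorphism. If the metrics are also analytic, these diffeomorphisms can be taken conformal.*

**C.** *Suppose that $M$ and $M'$ are bounded analytic, meaning that each is a relatively compact, causally convex, subanalytic open subset of a strongly causal analytic spacetime. Then $\alpha>0$ if and only if they have conformally isometric nonempty open subsets. Otherwise there are $c_1,c_2>0$ such that, for large $n$,*

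$$n^{-c_1n}\le1-d_n\le n^{-c_2n}.\tag{4}$$

**D.** *For $D=D'$, the quantity $-2\ell^D\log(1-d_\ell)$ converges as $\ell\to0$ to*

$$H(G,G')^2:=\min_\phi\Big[V(M\setminus U)+V(M'\setminus U')+\int_U(1-\Omega^{D/2})^2\,dV\Big],\tag{5}$$

*and $H$ satisfies the triangle inequality.*

The motivation comes from causal set theory [2], where one poset should not be a plausible sample of two different spacetimes. The best test for deciding between $G$ and $G'$ has total error probability between $A_n^2/2$ and $A_n$, so $A_n$ measures how often such an ambiguity occurs.

Hawking, King and McCarthy [3] and Malament [4] showed that, for $D\ge3$, an order isomorphism between entire distinguishing spacetimes is conformal. Statement B is a counterpart for arbitrary sets of positive measure. The closest result on (1) is due to Braun [5]. He proved that the labelled poset probabilities and the volume determine a causally continuous, future chronocomplete spacetime of given dimension $D\ge3$; this class includes the globally hyperbolic ones. Müller [6] proved a reconstruction theorem for infinite samples of Cauchy slabs. Madsen [7] obtained approximate isometries from well-conditioned finite embeddings, which sprinklings provide outside an event of polynomially small probability.

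Those results concern typical samples and do not give the rate in (3), which is governed by atypical ones. On the probabilistic side, the background is Janson's theory of poset limits [8]. My use of Sanov's theorem is close to the large deviation principle for graphon sampling of Grebík and Pikhurko [9].

Sections II and III prove A, section IV proves B, and section V works out an example. Sections VI and VII prove C and D.

As for conventions, spacetimes are smooth, connected, time-oriented, and past and future distinguishing. Conformal maps preserve the time orientation, and $x<y$ means $y\in I^+(x)$. The normalized volume measures are $m$ and $m'$, while $|Z|$ is Lebesgue measure in a chart. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors, and $c$ is a small positive constant.

## II. Sprinklings and Matchings

The probability of an unlabelled poset is shared equally among its labellings, so the sum in (1) can be taken over labelled posets. I do so from now on.

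For a probability measure $\nu$ on $M$, let $S(\nu)=\int\log(d\nu/dm)\,d\nu$, with $S=\infty$ if $\nu$ is not absolutely continuous. Define $S$ on $M'$ similarly. This function is nonnegative and weakly lower semicontinuous, with compact sublevel sets. Sanov's theorem states that the empirical measure of an $n$-point sprinkling lies in a closed set on which $S\ge t$ with probability at most $e^{-nt+o(n)}$ [10]. Distances between measures will be Prokhorov distances.

Call a probability measure $\pi$ on $M\times M'$ *order preserving* if $x<y\Leftrightarrow x'<y'$ for $\pi\otimes\pi$-almost all pairs $(x,x'),(y,y')$.

**From measures to matchings.** If $\pi$ is order preserving and its marginals $\nu,\nu'$ have finite $S$, there is a matching with

$$a(\phi)\ge e^{-[S(\nu)+S(\nu')]/2}.\tag{6}$$

To prove this, let $f,f'$ be the densities of the marginals. Let $\Gamma$ consist of the $(x,x')$ with two properties:

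- $x$ and $x'$ belong to, and are Lebesgue density points of, $\{f>0\}$ and $\{f'>0\}$;
- $y\in I^\pm(x)\Leftrightarrow y'\in I^\pm(x')$ for $\pi$-almost all $(y,y')$.

This Borel set has $\pi(\Gamma)=1$. By the first property, $I^\pm(x)$ meets every neighborhood of $x$ in positive $\nu$-measure.

Suppose $(x,x'),(z,z')\in\Gamma$ and $x<z$. Then $\nu(I^+(x)\cap I^-(z))>0$, so some $y'$ satisfies $x'<y'<z'$. The converse is symmetric, and thus $x<z\Leftrightarrow x'<z'$.

Next suppose $(x_1,x'),(x_2,x')\in\Gamma$. The pasts of $x_1$ and $x_2$ then agree up to $\nu$-measure zero. If $p<x_1$, the set $I^+(p)\cap I^-(x_1)$ has positive $\nu$-measure, so it meets $I^-(x_2)$ and $p<x_2$. By symmetry the pasts are equal, and $x_1=x_2$ because $M$ is distinguishing.

The same argument applies in $M'$, so $\Gamma$ is the graph of an order isomorphism $\phi:U\to U'$. It is Borel by the Lusin–Souslin theorem. Since $\phi_*\nu=\nu'$, it is a matching, and its Jacobian relative to $m,m'$ is $j=f/(f'\circ\phi)$. Therefore

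$$a(\phi)=\int_U\sqrt j\,dm=\int\big(f\cdot f'\circ\phi\big)^{-1/2}d\nu,$$

and Jensen's inequality gives (6).

**Passing to limits.** I will use (6) in the following form.

$(\ast)$ *Suppose the marginals of order-preserving measures $\pi_i$ are at distance $o(1)$ from measures $\nu_i,\nu_i'$ with $\limsup[S(\nu_i)+S(\nu_i')]\le b<\infty$. Then some matching has $a(\phi)\ge e^{-b/2}$.*

Along a subsequence the marginals converge to $\nu,\nu'$ with $S(\nu)+S(\nu')\le b$. The $\pi_i$ are then tight, and we may assume $\pi_i\to\pi$. It remains to check that $\pi$ is order preserving.

The set $I=\{(x,y):x<y\}$ is open. Use charts in which the basis vector $e_0$ is future timelike. If $(x,y)\in\bar I$, then $(x-se_0,y+se_0)\in I$ for small $s>0$, because $I^+(x-se_0)\times I^-(y+se_0)$ is a neighborhood of $(x,y)$ and so meets $I$. By Fubini's theorem, $\partial I$ has measure zero, and so does $\partial I'$.

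The conditions $(x,y)\in I$ and $(x',y')\notin\bar I'$ define an open set. It has measure zero for each $\pi_i\otimes\pi_i$, hence for $\pi\otimes\pi$. Since $\nu'$ is absolutely continuous, we may replace $\bar I'$ by $I'$. Exchanging $M$ and $M'$ completes the proof.

## III. The Pseudo-Distance at Large $n$

I now prove A. Given a matching with normalized Jacobian $j$, let $Z_C\subset U^n$ be the set of sprinklings that induce $C$. Their images induce $C$ too, so the Cauchy–Schwarz inequality gives

$$\sqrt{P_n(C|G)P_n(C|G')}\ge\Big(m^n(Z_C)\int_{Z_C}\prod_ij(x_i)\,dm^n\Big)^{1/2}\ge\int_{Z_C}\prod_i\sqrt{j(x_i)}\,dm^n .$$

Summing over $C$ yields $A_n\ge a(\phi)^n$, and hence $A_n\ge\alpha^n$.

If $\alpha=0$, the empty matching attains the supremum. Otherwise take a maximizing sequence, and for each member put $\nu=\sqrt j\,m|_U/a(\phi)$ and $\nu'=\phi_*\nu$. The product of their densities at corresponding points is $a(\phi)^{-2}$, so $S(\nu)+S(\nu')=-2\log a(\phi)$. Applying $(\ast)$ to the measures induced on the graphs produces a maximizer.

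For the upper bound we may assume $\alpha<1$. Fix $b>0$ with $e^{-b/2}>\alpha$. For $\epsilon>0$, let $s(C)$ be the infimum of $S(\nu)$ over all $\nu$ at distance less than $\epsilon$ from the empirical measure of some realization of $C$ in $M$. Put $s(C)=\infty$ if there is no realization, and define $s'(C)$ similarly. For small enough $\epsilon$,

$$s(C)+s'(C)\ge b\quad\text{for all }C\text{ of all sizes}.\tag{7}$$

Indeed, two realizations of one labelled poset give the order-preserving measure $n^{-1}\sum_i\delta_{(x_i,x_i')}$. If (7) failed for arbitrarily small $\epsilon$, then $(\ast)$ would give a matching with $a(\phi)>\alpha$.

If $s(C)\ge t$, the empirical measure of every realization of $C$ lies at distance at least $\epsilon$ from $\{S<t\}$. By Sanov's theorem, such posets have total probability at most $e^{-nt+o(n)}$ in $G$.

Fix an integer $N$. By (7), every $C$ satisfies $s\ge ib/N$ and $s'\ge(N-1-i)b/N$ for some $0\le i<N$. The Cauchy–Schwarz inequality on each of these $N$ classes gives

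$$A_n\le N\exp\Big[-\frac{nb}2\,\frac{N-1}N+o(n)\Big].$$

Take $n$-th roots, and let $n\to\infty$, then $N\to\infty$, then $e^{-b/2}\downarrow\alpha$. This proves (3).

## IV. The Rigidity of Matchings

By exhaustion, it suffices to prove B on some subset of positive measure inside any given subset of $U$ of positive measure.

**Localization.** Each point has a convex normal neighborhood $N$, with coordinates in which a constant multiple of $g$ is close to the Minkowski metric. After dilating the coordinates, this closeness includes any fixed number of derivatives, and $N$ contains a large multiple of the unit cube $B$ centered at the point. I call $B$ a *box*. For analytic metrics I use analytic coordinates.

Let $\sigma(x,y)$ be half the signed squared geodesic distance in $N$, negative for timelike pairs. The covector $k(x,y)=\partial_x\sigma$ satisfies

$$y=\exp_x(-k^\sharp),\qquad g^{-1}(k,k)=2\sigma,\qquad|k|\asymp|x-y|.$$

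The future and past cones of $x$ are graphs over the spatial coordinates, jointly Lipschitz in those coordinates and in $x$.

By the distinguishing condition [11], each $x\in N$ has a radius $r(x)>0$ within which $I^+(x)$ agrees with the future of $x$ in $N$. Split $N$ according to whether $r(x)\ge1/i$, and then into sets of diameter less than $1/i$. It follows that every subset of positive measure contains a compact set of positive measure on which the orders of $M$ and $N$ agree.

Doing this on both sides and applying Lusin's theorem, we may assume that $\phi:K\to K'$ is a homeomorphism between such compact sets, contained in boxes $B$ and $B'$. The same localization shows that *any conformal $C^1$ diffeomorphism between nonempty open subsets restricts to a matching with $a(\phi)>0$*.

**The derivative.** The functions $\theta=x^0$ and $\theta=x^0+x^i/2$ are time functions forming a coordinate system on $B'$. Let $\mathsf K=\{u:u^0\ge2|\mathbf u|\}$. Each $\theta\circ\phi$ extends to the bounded function

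$$h(x)=\sup\{\theta(\phi y):y\in K,\ x-y\in\mathsf K\},\tag{8}$$

where an empty supremum is $\inf_{B'}\theta$. This function is nondecreasing along $\mathsf K$. A function monotone in each of its variables is differentiable almost everywhere [12] (see [13] for the use of this fact in spacetimes), and the theorem applies to $h$ after a linear change of variables.

Thus $\phi$ has a derivative $L_x$ relative to $K$ almost everywhere, and the same holds for $\phi^{-1}$. Let $E\subset K$ be the set of full measure on which $x$ and $\phi x$ are density points and both derivatives exist.

For $x\in E$, every vector $u$ is a limit of quotients $(x_i-x)/t_i$ with $x_i\in K$ and $t_i\downarrow0$. The chain rule therefore shows that the two derivatives are inverse to each other, so $D=D'$. Taking $u$ future timelike shows that $L_x$ maps the closed future cone into the closed future cone, and so does its inverse. Hence $L_x$ is conformal. The set $E$ is a countable union of sets on which $\phi$ is Lipschitz, so the area formula gives $J=\Omega^D$.

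For distinct $x,y\in E$ with $\sigma(x,y)=0$, we also have

$$\sigma'(\phi x,\phi y)=0,\qquad k'(\phi x,\phi y)\,L_x=\kappa\,k(x,y)\quad\text{for some }\kappa\ne0.\tag{9}$$

To see this, choose $u$ with $k\cdot u<0$ and $x_i$ as above. Then $x_i$ and $y$ are timelike related, so $\sigma'(\phi x_i,\phi y)<0$, whereas $\sigma'(\phi x,\phi y)\ge0$. Continuity gives the first equation. Differentiation then gives $k'L_xu\le0$ for all such $u$, which is the second.

**Counting lightlike configurations.** Assume now $D\ge3$. Let $y(x,\omega,s)$ be the point at time $x^0-s$ on the lightlike geodesic through $x$ with direction $\omega\in S^{D-2}$. Give lightlike pairs in $B$ the measure $\lambda=dx\,d\omega\,ds$.

Label geodesics $\gamma$ by their position and direction at a fixed time. The geodesic flow has bounded Jacobian, so $dx\,d\omega\asymp d\gamma\,dt$ and $\lambda\asymp d\gamma\,dt_1\,dt_2$. In particular, $\lambda$ is symmetric up to bounded factors and its marginals have bounded densities.

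For $Z\subset B$, let $\deg_Z(x)$ be the measure of the $(\omega,s)$ with $s>0$ and $y(x,\omega,s)\in Z$. By Cauchy–Schwarz,

$$\int_Z\deg_Z\,dx\gtrsim\int|\gamma\cap Z|^2\,d\gamma\gtrsim|Z|^2.$$

Applying this to the subset of points of low degree gives

$$|\{x\in Z:\deg_Z(x)\le t\}|\lesssim t.\tag{10}$$

A *tree* consists of a point $x$, points $z_1,\dots,z_D$ on its past cone, and two points $p_i,q_i$ on the past cone of each $z_i$. Give trees the measure $dx\prod d\omega\,ds$, with one factor for each of the $3D$ edges. Use (10) first to retain half of $Z$ with degree at least $c|Z|$, and then again within that half. This shows that

$$\text{the trees with all vertices in }Z\text{ have measure}\gtrsim|Z|^{3D+1}.\tag{11}$$

Call a tree *$\tau$-regular* if its edges have length at least $\tau$ and, at $x$ and at each $z_i$, every normalized edge covector is at distance at least $\tau$ from the span of the preceding ones. The lightlike directions within $\tau$ of a hyperplane have measure $O(\sqrt\tau)$. Hence the trees in $B$ that are not $\tau$-regular have measure $O(\sqrt\tau)$.

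**Smoothness.** The following construction adapts the idea, used in [3], of locating points by light signals. Near a regular tree, the equations

$$\sigma(z_i,x)=\sigma(z_i,p_i)=\sigma(z_i,q_i)=0\tag{12}$$

can be solved for three coordinates of each $z_i$. If $w$ denotes the remaining coordinates of the $z_i$, then $(x,p,q,w)$ are coordinates on the space of trees. By (11) and Fubini's theorem, we can fix $(p,q,w)$ so that the tree is regular and lies in $E$ for a set $E_*$ of points $x$ of positive measure. Each $z_i=z_i(x)$ is now a smooth function.

Consider the following $2D$ equations for the unknowns $\kappa_1,\dots,\kappa_D$ and $x'$:

$$\sigma'(\zeta_i,\phi q_i)=0,\qquad\sigma'(x',\zeta_i)=0,\qquad\text{where }\ \zeta_i:=\exp_{\phi p_i}\!\Big(-\kappa_i\big[k(p_i,z_i(x))L_{p_i}^{-1}\big]^\sharp\Big).\tag{13}$$

They are smooth in $(x,\kappa,x')$, since $\phi$ and $L$ enter only at fixed points. For $x\in E_*$, equation (9) supplies a solution with $\zeta_i=\phi z_i$ and $x'=\phi x$, which depends continuously on $x$.

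At this solution the Jacobian with respect to the unknowns is block triangular. Its first block is diagonal, with entries

$$\kappa_i^{-1}\,g'^{-1}\big(k'(\phi z_i,\phi p_i),\,k'(\phi z_i,\phi q_i)\big).\tag{14}$$

Its second block has rows $k'(\phi x,\phi z_i)$. By (9), the independence of the edge covectors carries over to the image tree. So the second block is invertible. The entries (14) are nonzero because independent lightlike covectors are never orthogonal.

Apply the implicit function theorem at a density point of $E_*$. It gives a smooth map $x'=F(x)$ that equals $\phi$ on a set of positive measure. There $dF=L$ almost everywhere, so after shrinking its domain $F$ is a diffeomorphism.

For analytic metrics, $F$ is analytic. The trace-free part of $F^*g'$ then vanishes identically, since it vanishes on a set of positive measure. This proves B.

The first assertion of C follows for $D=D'\ge3$, and also for $D\ne D'$. If $D=D'=2$, both manifolds are locally conformally flat, and $\alpha>0$ always.

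## V. An Example

Let $(\Sigma,h)$ be a connected Riemannian manifold of finite volume $V_\Sigma$ and dimension $D-1\ge1$. Let $G_b$ be the slab $(0,b)\times\Sigma$ with metric $-dt^2+h$. I claim that, for $b\le b'$,

$$\alpha(G_b,G_{b'})=\sqrt{b/b'},\qquad1-d_n(G_b,G_{b'})=(b/b')^{n/2}\,e^{o(n)}.\tag{15}$$

The inclusion is a matching with this value of $a(\phi)$. For the reverse inequality, take any matching and a time slice $U_t$ of its domain. The image of $U_t$ is an antichain, so it projects injectively to $\Sigma$. By B, the derivative of $\phi$ followed by this projection stretches every vector tangent to the slice by at least $\Omega$. The area formula then gives, for almost every $t$,

$$\int_{U_t}\Omega^{D-1}\,dV_h\le V_\Sigma .$$

Since $D/2\le D-1$, Hölder's inequality gives $\int_{U_t}\Omega^{D/2}dV_h\le V_\Sigma$. Integrating over $0<t<b$ proves (15).

Taking $\Sigma$ to be an interval or a circle gives the rectangles or the cylinders whose two- and three-point probabilities were calculated in [1]. Equation (15) is the exact decay rate within each of those families.

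## VI. Geometries Without Overlap

I now prove (4). For the lower bound, place $n$ cubes of side $c/n$ along a timelike segment, each entirely in the future of the previous one. This shows that a chain has probability at least $(c/n)^{Dn}$ in $G$. The same holds in $G'$ with exponent $D'n$, so the chain alone gives $A_n\ge n^{-c_1n}$.

For the upper bound, I will show that its failure implies $\alpha>0$. We may assume $D\ge D'$ and $D\ge3$.

**1. Reduction to well-spread configurations.** Cover the closures of $M$ and $M'$ by finitely many boxes of the ambient spacetimes. By strong causality and causal convexity, we can choose them so that the order inside each box is the local one. Divide the boxes into cells of dyadic side $\delta$, with $\delta^{-D}\asymp\sqrt n$, and assign each point to one cell containing it.

Call a configuration in $M$ *$\eta$-spread* if its points are distinct and no collection of at most $\delta^{\eta-D}$ cells contains half of them. In $M'$ use $\delta^{\eta-D'}$. There are $O(\sqrt n)$ cells, so for large $n$ a sprinkling fails to be $\eta$-spread with probability at most

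$$2^{O(\sqrt n)}\,2^n\,O(\delta^\eta)^{n/2}\le n^{-c\eta n}.$$

Suppose that, for some $\eta>0$ and all large $n$, no poset has $\eta$-spread realizations in both manifolds. Then Cauchy–Schwarz gives $A_n\le2n^{-c\eta n/2}$, as required. We may therefore assume that there is a sequence with $n\to\infty$ and $\eta\to0$, and order-isomorphic $\eta$-spread configurations $(x_i),(x_i')$. I call $x_i'$ the partner of $x_i$.

Along this sequence, a quantity is:

- *tame* if its norm is at most $\delta^{-o(1)}$;
- *substantial* if it is positive and its reciprocal is tame;
- *negligible* if it is $O(\delta^c)$ for some fixed $c>0$.

These bounds are uniform in the points involved. A tame multiple of a negligible quantity is negligible. I write $\approx$ for equality up to a negligible error, and "most" for "outside a set of negligible measure."

**2. Lipschitz bounds.** Consider an order-preserving map from a subset of one box into another, and a dyadic grid of side $r$. Then

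$$\text{the cubes whose triples have images of diameter}>\Lambda r\text{ have total volume }O(1/\Lambda).\tag{16}$$

Indeed, the oscillation of the extension (8) on the tripled cube centered at $x$ is at most $h(x+i_0re_0)-h(x-i_0re_0)$, for a fixed integer $i_0$. These differences telescope to $O(1)$ along each column of cubes, and Markov's inequality gives (16).

If $D>D'$, apply (16) to $x_i'\mapsto x_i$ for each pair of boxes, with $r=\delta$ and $\Lambda=\delta^{-1/(2D)}$. The exceptional cells contain fewer than half of the $x_i'$. The points $x_i$ corresponding to the others occupy $O(\Lambda^D\delta^{-D'})=O(\delta^{-D'-1/2})$ cells, contrary to their being spread. So $D=D'$.

Select a maximal set of indices whose cells are distinct on both sides. Every index shares a cell with a selected one on at least one side, so at least $\delta^{\eta-D}$ indices are selected. Keep a fixed fraction of them lying in one pair of boxes $B,B'$, which we may take constant along a subsequence.

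Let $E,E'$ be the unions of the selected cells, and let $\phi:E\to E'$ translate each cell onto its partner. This map preserves Lebesgue measure, and $|E|$ is substantial. Apply (16) in both directions at all $O(\log(1/\delta))$ dyadic scales. After discarding at most half of the cells, we have, with $\Lambda$ tame,

$$|\phi x-\phi y|\le\Lambda(|x-y|+\delta),\qquad|x-y|\le\Lambda(|\phi x-\phi y|+\delta).\tag{17}$$

**3. Lightlike pairs.** I will use the following *gap estimate*. Let $T$ lie in a bounded interval and let $0<a<b\le1$. The points $t\in T$ for which $[t+a,t+b]$ misses $T$ have measure $O(a/b)$, because those in any interval of length $b$ are within $a$ of each other.

Consequently most $y\in E$ have points $y\pm t_\pm e_0\in E$ with $\delta^{7/8}\le t_\pm\le\delta^{3/4}$. Let $E_1$ be the set of these $y$.

If $y\in E_1$ lies on the future cone of $x\in E$, the selected point in the cell of $y+t_+e_0$ is in the future of the selected point in the cell of $x$. The selected point in the cell of $y-t_-e_0$ is not. The same holds for their partners, so the segment joining the two displaced partners crosses the cone of the third. Past cones are treated in the same way. By (17),

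$$|\sigma'(\phi x,\phi y)|\le\delta^{2/3}\quad\text{for all lightlike pairs in }E_1.\tag{18}$$

**4. A derivative with a power saving.** Put $\rho=\delta^{1/3}$. I claim that there are a set $E_2\subset E_1$ of substantial measure and matrices $L_x$, with $L_x^{\pm1}$ tame, such that

$$\rho^{-1}\big[\phi y-\phi x-L_x(y-x)\big]\approx0\qquad(x\in E_2,\ y\in E,\ |y-x|\le\rho).\tag{19}$$

The proof uses volume functions like those of Geroch [14], together with a smoothing estimate familiar from distance-set problems [15]. For $T\subset B$, the function $v_T(x)=|T\cap I^-(x)|$ is Lipschitz, uniformly in $T$. Almost everywhere,

$$dv_T(x)=\int_{s>0}1_T\big(y(x,\omega,s)\big)\,\chi(x,\omega,s)\,s^{D-2}\,d\omega\,ds,\tag{20}$$

where $\chi$ is a smooth positive multiple of $-k(x,y)$ with $|\chi|\asymp1$.

Fix $x^0$ and $s$, and dilate space by $1/s$. The $\omega$-integral becomes a weighted average over uniformly small smooth perturbations of unit spheres in $\mathbb R^{D-1}$. This family has nonvanishing rotational curvature, so the average maps $L^2$ boundedly to the Sobolev space $H^{(D-2)/2}\subset H^{1/2}$ [16]. The bounds on unit cubes are uniform, and they can be summed because the kernel has bounded range.

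Undoing the dilation, a spatial translation by $u$ changes the $\omega$-integral by $O((|u|/s)^{1/2})$ in $L^2$. Integration over $s$ and $x^0$ gives

$$\|dv_T(\cdot+u)-dv_T\|_{L^2(2B)}\lesssim|u|^{1/2}.$$

Repeating the argument in boosted coordinates extends this to all small $u$, since the two spatial hyperplanes span $\mathbb R^D$.

The remainder $v_T(x+u)-v_T(x)-dv_T(x)u$ therefore has $L^2$ norm $O(|u|^{3/2})$. Apply Chebyshev's inequality to the $O(\vartheta^{-D})$ points $u$ of a $\vartheta r$-net in the ball of radius $r$, and interpolate using the Lipschitz bound. The remainder is then $O(\vartheta r)$ for all $|u|\le r$, outside a set of $x$ of measure $O(r\vartheta^{-D-2})$. With $\vartheta=r^{1/(2D+4)}$, both $\vartheta$ and this measure are negligible whenever $r$ is.

By (10), $\deg_{E'}(x')\ge t:=c|E|$ on at least half of $E'$. Put $\tau_0=ct^2$. Partition $E'$ by dyadic cubes of side $r_0\asymp c\tau_0^{D+1}$ into a tame number of pieces $T'$.

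At a point $x'$ of degree at least $t$, choose $D$ pieces and unit covectors successively. At each stage, discard the $(\omega,s)$ with $s<\tau_0$, and those whose unit covector is within $\tau_0$ of the span of the earlier choices. This removes measure $O(\sqrt{\tau_0})\le t/2$. Some piece $T_i'$ carries at least $tr_0^D/2$ of the remainder, and we choose one of the corresponding covectors.

The chosen covectors have determinant at least $\tau_0^{D-1}$ in absolute value. On each chosen piece the direction of $k'$ varies by $O(r_0/\tau_0)$. By (20), the matrix $W'$ with rows $dv_{T_i'}(x')$ therefore has tame inverse.

Let $T=\phi^{-1}T'$. A light cone meets $O(\delta^{1-D})$ cells, and the selected points are order-isomorphic. Hence

$$v_T(x)=v_{T'}(\phi x)+O(\delta)\qquad(x\in E).$$

For most $x$, the remainder estimate holds for all pieces at once, at $x$ with $r=\rho$ and at $x'=\phi x$ with $r=2\Lambda\rho$. Expanding the last identity then gives (19) with $L_x=W'^{-1}W$, where $W$ has rows $dv_{T_i}(x)$. Thus $L_x$ is tame.

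Finally, suppose a grid cube $Q$ of diameter $\rho$ contains such an $x$ with $|\det L_x|\le t_1$. By (19), $|E\cap Q|=|\phi(E\cap Q)|$ is at most $(t_1+\text{negligible})|Q|$. These points $x$ therefore have total measure $O(t_1)$, up to a negligible term. Discarding them for a suitable substantial $t_1$ makes $L_x^{-1}$ tame and proves the claim.

**5. Directions.** Choose a substantial $\tau$ such that, by (11), the $\tau$-regular trees in $E_2$ have substantial measure. I claim that $\lambda$-most lightlike pairs in $E_2$ with $|x-y|\ge\tau$ satisfy

$$k'(\phi x,\phi y)L_x\approx\kappa\,k(x,y),\qquad\kappa^{\pm1}\text{ tame}.\tag{21}$$

Fix $y$, and let $x,z\in E_2$ lie on its cone in the same grid cube of diameter $\rho$. Then $z-x$ is within $O(\rho^2/\tau)$ of $\ker k(x,y)$. Let $u$ be its projection to that hyperplane. Equations (17)–(19) and Taylor's formula for $\sigma'$ give $|k'L_xu|\le\rho\epsilon$, with $\epsilon$ negligible.

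The cone meets $O(\rho^{1-D})$ cubes. Discard those in which its intersection with $E_2$ has area less than $\sqrt\epsilon\,\rho^{D-1}$. This removes a set of pairs of $\lambda$-measure $O(\sqrt\epsilon\,\tau^{2-D})$.

In any remaining cube, the vectors $u$ fill a fraction $\gtrsim\sqrt\epsilon$ of the disc of radius $\rho$ in $\ker k$. A linear function bounded by $\rho\epsilon$ on such a set has norm $O(\sqrt\epsilon)$. So $k'L_x$ is negligible on $\ker k$, which is the relation in (21). The bounds on $\kappa$ follow from (17) and the bounds on $L_x^{\pm1}$.

**6. An analytic approximation.** Since $\lambda$ has bounded marginals, only a negligible measure of regular trees have an edge that violates (21) at either end. Discard them.

The $\tau$-regular trees are covered by a tame number of coordinate patches $(x,p,q,w)$, which extend a substantial distance around the trees they cover. On these patches the solutions of (12) have tame derivatives of each fixed order, and the tree measure has tame density. We can therefore fix $(p,q,w)$ so that a set of $x$ of substantial measure gives retained trees.

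For these $x$, equations (18) and (21) show that $(\kappa,\phi x)$ solves (13) up to a negligible error, with $\zeta_i\approx\phi z_i$. The equations have tame derivatives on a ball of substantial radius around this approximate solution.

Their Jacobian has tame inverse. Indeed, by (21) the image covectors at each vertex $\phi x$ and $\phi z_i$ span a substantial volume. The two covectors in (14) are lightlike up to a negligible error by (18), so their inner product has substantial absolute value.

The implicit function theorem, proved by contraction, now applies on balls of substantial radius. It gives a unique exact solution with tame first and second derivatives. Any approximate solution in those balls differs from the exact one by at most a tame multiple of its error.

Cover the approximate solutions $(x,\kappa,\phi x)$ by a tame number of small cubes, and keep the cube whose points $x$ have the largest measure. We obtain a map $F$ on a ball, with tame $C^2$ norm, and a set $E_3\subset E_2$ of substantial measure on which

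$$|F-\phi|\le\epsilon.\tag{22}$$

Here $\epsilon$ is negligible, and we may take $\epsilon\ge\delta^{2/3}$.

**7. Approximate conformality.** Apply the gap estimate along lightlike geodesics. For most $(x,\omega)\in E_3\times S^{D-2}$, there is a point $y=y(x,\omega,s)\in E_3$ with $\epsilon^{1/3}\le s\le\epsilon^{1/6}$. If $u$ is the tangent to the geodesic at $x$, then (18) and (22) give

$$O(\epsilon)=\sigma'(Fx,Fy)=\tfrac12s^2(F^*g')_x(u,u)+s^3\cdot(\text{tame}).$$

So for most $x\in E_3$, the form $F^*g'$ is negligible on at least half of the lightlike directions.

For $D\ge3$, a quadratic form that vanishes on a set of lightlike directions of positive measure is a multiple of $g_x$. By compactness of the unit sphere in the space of forms modulo $\mathbb Rg_x$, the distance from $F^*g'$ to $\mathbb Rg_x$ is therefore negligible.

The gap estimate along $e_0$ similarly gives, for most $x\in E_3$, a point $y=x+se_0\in E_3$ with $s$ in the same range. The selected points of the two cells are ordered, so $F^0(y)-F^0(x)\ge-O(\epsilon)$. Altogether, for most $x\in E_3$,

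$$\Delta_F(x):=\operatorname{dist}\big((F^*g')_x,\mathbb Rg_x\big)+\max(0,-\partial_0F^0)\approx0.\tag{23}$$

The determinant argument of step 4, applied to $E_3$ and $dF$ at scale $\sqrt\epsilon$, shows that $|\det dF|$ is substantial on at least half of $E_3$.

**8. Exact conformality.** I use three facts about globally subanalytic sets [17, 18]:

1. They are closed under first-order definitions.
2. A positive subanalytic function of $R$ is bounded below by a power of $1/R$ for large $R$.
3. In a bounded subanalytic family, the $r$-neighborhoods of the boundaries have measure $O(r)$ uniformly. Hence a member of measure $t$ contains a ball of radius $ct$.

The maps $F$ are defined by the analytic equations (12) and (13) on fixed compact sets. They depend on finitely many real parameters, namely $p,q,w,\phi p,\phi q,L_p$ and the centers and radii of the balls used. They thus belong to one subanalytic family $\mathcal F$, independent of $\delta$.

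Consider all $F\in\mathcal F$ and all balls $O\subset M\cap B$ of radius $1/R$ on which $F$ is $C^2$ and

$$F(O)\subset M'\cap2B',\qquad|dF|,\ |d^2F|\le R,\qquad|\det dF|\ge1/R.$$

Let $\beta(R)$ be the infimum of $\sup_O\Delta_F$ over these choices, capped at 1. It is nonincreasing, and subanalytic by fact 1.

By fact 3 and (22), most $x\in E_3$ have $x\in M$ and $F(x)\in M'$. These two conditions, together with (23) and the determinant bound, therefore hold on a set of substantial measure. By fact 3 they hold on a ball of substantial radius. So $\beta(R)$ is negligible for a tame $R\to\infty$, and fact 2 forces $\beta(R)=0$ for some fixed $R$.

For this $R$, the Arzelà–Ascoli theorem gives a limiting $C^1$ local diffeomorphism with $\Delta_F=0$, from a ball in $M$ into the closure of $M'$. Since $D\ge3$, its conformal factor is positive, and it preserves the time orientation. Its image is open and so meets $M'$. By the localization in section IV, $\alpha>0$. This completes the proof of C.

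For instance, (4) holds for a Minkowski diamond and a small diamond in Schwarzschild spacetime, whose Weyl tensor vanishes nowhere. It also holds for any two bounded analytic geometries of different dimensions.

## VII. The Limiting Distance Function

Let $D=D'$, $\mu=V_M/\ell^D$ and $\mu'=V_{M'}/\ell^D$. With $A_0=1$, the definition of $d_\ell$ in [1] reads

$$\cos\frac{\pi d_\ell}2=e^{-(\mu+\mu')/2}\sum_{n=0}^\infty\frac{(\mu\mu')^{n/2}}{n!}\,A_n .$$

By A, $\alpha^n\le A_n\lesssim(\alpha+\epsilon)^n$ for every $\epsilon>0$. The sum therefore lies between $e^{\alpha\sqrt{\mu\mu'}}$ and a constant times $e^{(\alpha+\epsilon)\sqrt{\mu\mu'}}$. It follows that

$$\lim_{\ell\to0}\big[-2\ell^D\log(1-d_\ell)\big]=V_M+V_{M'}-2\alpha\sqrt{V_MV_{M'}}.$$

Expanding the square in (5) and using $\int_U\Omega^DdV=V(U')$ identifies this limit with $H^2$.

For the triangle inequality, take optimal matchings $\phi$ from $M$ to $M'$ and $\psi$ from $M'$ to $M''$. Glue $M$ and $M''$ to $M'$ along them, obtaining one measurable space that carries three volume measures. Let $f,f',f''$ be the square roots of their densities with respect to their sum. In the $L^2$ norm,

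$$\|f-f'\|=H(G,G'),\qquad\|f'-f''\|=H(G',G'').$$

Moreover, $\|f-f''\|^2$ is the bracket in (5) for the matching $\psi\circ\phi$, so $\|f-f''\|\ge H(G,G'')$. The triangle inequality in $L^2$ proves D.

Because the minimum in (5) is attained, $H=0$ exactly when there is a volume-preserving order isomorphism between subsets of full measure. All labelled poset probabilities then agree. For globally hyperbolic geometries with $D\ge3$, Braun's theorem [5] gives an isometry, so on that class $H$ is a true distance. Rescaling to equal volumes shows that on the same class $\alpha<1$ unless the geometries are homothetic. For the slabs of section V, $H^2$ is the difference of their volumes.

## VIII. Concluding Remarks

Bombelli anticipated that the limit of $d_n$ might be a trivial distance. The rate of approach to that limit retains geometric information: it measures how much of one spacetime can be identified conformally with the other without changing causal relations, and how well the volumes then agree. A change of conformal factor can be imitated by a density fluctuation, at a cost exponential in $n$. For bounded analytic geometries, imitating a conformal structure that occurs nowhere in the manifold costs a power of $n$ for each point.

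Three questions remain open here. The proof of (4) does not identify the coefficient of $n\log n$. For metrics that are only smooth and have $\alpha=0$, statement A shows that the decay is faster than exponential but gives no rate. Finally, I have not evaluated $\alpha$ between a rectangle and a cylinder, where it would measure the statistical cost of a change of topology.
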